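\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\cal C}}
\newcommand{\T}{{\cal T}}

\title{Triangle-free induced-universal graphs of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We construct a \emph{triangle-free} graph on $O(2^{n/4})$ vertices that contains every $n$-vertex triangle-free graph as an induced subgraph. The size is optimal up to a constant factor, even among hosts that may contain triangles. Equivalently, triangle-free graphs have adjacency labels of $n/4+O(1)$ bits whose decoder never reports a triangle, not even on three labels taken from three different graphs. The best published bound we know of is $2^{n/4+o(n)}$, due to Bonamy, Esperet, Groenland and Scott, and their host is not required to be triangle-free. We also show that in every family of directed or edge-colored graphs defined by forbidden triangles, a universal member of the family attains the counting bound up to a factor of $2^{o(n)}$.
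\end{abstract}

\section{Introduction}

A graph $U$ is \emph{induced-universal} for a family of $n$-vertex graphs if each member of the family is isomorphic to an induced subgraph of $U$. We also call $U$ a \emph{host}. Kannan, Naor and Rudich~\cite{KNR} observed that hosts and \emph{adjacency labeling schemes} are two views of one object: the vertices of the host are the labels, and its edges describe the decoder. For the family of all graphs, Moon~\cite{Moon} placed the smallest size of a host between $2^{(n-1)/2}$ and $O(n2^{n/2})$. Alstrup, Kaplan, Thorup and Zwick~\cite{AKTZ} removed the factor $n$, and Alon~\cite{Alon} showed that the answer is $(1+o(1))2^{(n-1)/2}$.

Alstrup et al.\ also obtained the tight bound $\Theta(2^{n/4})$ for bipartite graphs, and suggested that other hereditary families should have almost optimal schemes too. Bonamy, Esperet, Groenland and Scott~\cite{BEGS} confirmed this up to $o(n)$ bits per label. For triangle-free graphs they get a host on $2^{n/4+o(n)}$ vertices.

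In the infinite setting, where the subject began, one asks for more. The host should be \emph{faithful}, that is, it should itself belong to the family. The classical example is Henson's countable triangle-free graph~\cite{Henson}, which contains all countable triangle-free graphs. Hosts produced by labeling schemes are usually far from faithful, and faithfulness can be very expensive (see Section~\ref{sec:related}). We show that in the finite version of Henson's theorem it costs at most a constant factor.

\begin{theorem}\label{thm:main}
The smallest triangle-free graph that contains every $n$-vertex triangle-free graph as an induced subgraph has $\Theta(2^{n/4})$ vertices.
\end{theorem}

This strengthens the bipartite theorem of~\cite{AKTZ}: the same order of size suffices for all triangle-free graphs, with a triangle-free host. It also replaces the $o(n)$ term of~\cite{BEGS} by a constant for this family.

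Our second result, Theorem~\ref{thm:general}, determines the exponent for every family of directed or edge-colored graphs that is defined by forbidding triangles. If the family has $2^{cn^2+o(n^2)}$ members on $n$ labeled vertices, then its smallest faithful host has $2^{cn+o(n)}$ vertices. Our methods do not settle the corresponding questions for $K_4$-free graphs or for posets. We explain why in Section~\ref{sec:concl}.

\subsection*{The basic challenge}

A scheme that meets the counting bound can afford to store each adjacency bit about once, at one of its two ends. Suppose that $a$ stores the bit for $ab$, that $b$ stores the bit for $bc$, and that $c$ stores the bit for $ca$. Take the label of $a$ from a graph whose only edge is $ab$, the label of $b$ from a graph whose only edge is $bc$, and the label of $c$ from a graph whose only edge is $ca$. Each label is legitimate, and together they form a triangle. Storing every bit at both ends is a remedy, but it needs labels of about $n$ bits, four times our budget.

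The way out is that a triangle can be refuted as soon as \emph{one} of its three edges is stored twice. We choose a triangle-free graph $R$ that contains nearly all edges of the input, store the edges of $R$ once, and store the other edges twice. This gives labels of $n/4+o(n)$ bits.

Reaching $n/4+O(1)$ takes more work, because $R$ has to be named, the doubly stored edges have to be paid for, and so does the index of each vertex. We show that a graph which is not very close to a balanced bipartite graph saves more than enough bits to cover these costs. The remaining graphs are encoded so that almost all labels are oblivious to the exceptional edges.

\subsection*{Organization of paper}

Section~\ref{sec:related} surveys related results and Section~\ref{sec:prelim} collects the tools that we quote. Section~\ref{sec:blocks} presents two building blocks, a criterion for a host to be triangle-free and a load-balancing lemma. Section~\ref{sec:far} handles graphs that save bits, and Section~\ref{sec:tight} handles the rest. Section~\ref{sec:general} treats other families with forbidden triangles. Section~\ref{sec:lower} gives the lower bounds and Section~\ref{sec:concl} lists open problems.

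\section{Summary of related results}\label{sec:related}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
\bf Family & \bf Lower bound & \bf Upper bound & \bf Faithful & \bf Reference\\
\hline
All graphs & $2^{(n-1)/2}$ & $(1+o(1))2^{(n-1)/2}$ & trivially & \cite{Moon,Alon}\\
Bipartite graphs & $\Omega(2^{n/4})$ & $O(2^{n/4})$ & yes & \cite{AKTZ}\\
Trees & $2^{\Omega(\log^2 n)}$ & $2^{O(\log^2 n)}$ & yes & \cite{GL,CGC}\\
Planar graphs & $2^{\Omega(n)}$ & $2^{O(n)}$ & yes & \cite{Bergold,Faithful}\\
Posets & $2^{n/4+o(n)}$ & $2^{n/2+o(n)}$ & yes & \cite{KR,BGS}\\
Triangle-free graphs & $\Omega(2^{n/4})$ & $2^{n/4+o(n)}$ & not required & \cite{BEGS}\\
\hline
Triangle-free graphs & $\Omega(2^{n/4})$ & $O(2^{n/4})$ & yes & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Sizes of hosts. A host for bipartite graphs is made bipartite by adding a side bit to every label.}
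\label{tab}
\end{table}

Table~\ref{tab} lists the known bounds. Trees and planar graphs have unrestricted hosts of linear and almost linear size~\cite{ADK,DEGJMM}, so for them faithfulness changes the growth rate completely. Bastide et al.~\cite{Faithful}, whose terminology we follow, study this phenomenon for minor-closed families. For posets, the size of the smallest faithful host is a question of Hamkins. The best published upper bound is due to Balogh, Garcia and Sales~\cite{BGS}.

Several of our ingredients have appeared before.
\begin{itemize}
\item Taking a regular partition and orienting its reduced graph is the method of~\cite{BEGS}.
\item A small set of vertices about which every label is informed is used in~\cite{BGS} to maintain transitivity.
\item The saving obtained from an edge inside a side of an almost bipartite graph is familiar from the enumeration of triangle-free graphs~\cite{EKR,KPR}.
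\item From~\cite{AKTZ} we take the sorting of columns that pays for the indices, and the idea of letting most vertices hold bits whose meaning only a few vertices know.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{0,\ldots,n-1\}$ and $\lg=\log_2$, and $H$ denotes the binary entropy function. For $\alpha\le1/2$, an $n$-set has at most $2^{H(\alpha)n}$ subsets of size at most $\alpha n$. We assume throughout that $n$ is large. Small $n$ affect only the constant in Theorem~\ref{thm:main}.

An edge is \emph{internal} to a partition $(A,B)$ if both its ends lie in the same part. A \emph{fractional orientation} of a graph splits each edge into two nonnegative shares of sum~1, one for each end. The \emph{load} of a vertex is the sum of its shares. The following standard consequence of Hall's theorem goes back to Hakimi~\cite{Hakimi}.

\begin{lemma}\label{lem:hall}
Let $\Gamma$ be a graph with capacities $c(v)\ge0$. Suppose that every vertex set $Y$ spans at most $\sum_{v\in Y}c(v)$ edges. Then $\Gamma$ has an orientation in which each $v$ has out-degree at most $\lceil c(v)\rceil$. The hypothesis holds, in particular, if $c(v)$ bounds the load of $v$ in some fractional orientation.
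\end{lemma}

A \emph{run} in a binary string is a maximal block of equal bits. The next lemma is contained in~\cite[Section~4.1]{AKTZ}.

\begin{lemma}[Run encoding]\label{lem:runs}
Let $k\le\lg h$. The columns of any $k\times h$ Boolean matrix can be ordered so that, for every $i\in[k]$, row $i$ has at most $2^i+1$ runs. There are at most $2^{d_i}$ strings of length $h$ with at most $2^i+1$ runs, where $d_i=H(2^i/h)h+1$.
\end{lemma}

We use it with $k=\lfloor\lg h\rfloor-5$. Then $2^i/h\le1/64$, and for large $h$,
\begin{equation}\label{eq:runs}
d_i\le h/8\qquad\text{and}\qquad\sum_{i\in[k]}d_i\le h .
\end{equation}

A pair $(V,W)$ of disjoint vertex sets is \emph{$\varepsilon$-regular} if, whenever $V'\subseteq V$ and $W'\subseteq W$ satisfy $|V'|\ge\varepsilon|V|$ and $|W'|\ge\varepsilon|W|$, the edge densities of $(V',W')$ and $(V,W)$ differ by less than $\varepsilon$. We use Szemer\'edi's regularity lemma and the triangle counting lemma in the following form (see~\cite{KS}).

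\begin{lemma}\label{lem:reg}
For every $\varepsilon>0$ there is $K$ such that every large graph on $n$ vertices has a partition $V_0,V_1,\ldots,V_k$ with $1/\varepsilon\le k\le K$, $|V_0|\le\varepsilon n$ and $|V_1|=\cdots=|V_k|$, in which all but $\varepsilon k^2$ pairs $(V_i,V_j)$ with $i,j\ge1$ are $\varepsilon$-regular. The same holds simultaneously for any fixed number of graphs or digraphs on one vertex set.

If $\varepsilon<1/2$, then three sets that are pairwise $\varepsilon$-regular with densities at least $2\varepsilon$ span a triangle.
\end{lemma}

Finally, we use F\"uredi's form of the stability theorem~\cite{Furedi}.

\begin{lemma}\label{lem:furedi}
A triangle-free graph with $n$ vertices and at least $n^2/4-t$ edges can be made bipartite by deleting at most $t$ edges.
\end{lemma}

\section{Building blocks}\label{sec:blocks}

\subsection{Lists that do not create triangles}

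\begin{definition}
A \emph{list assignment} for a graph $G$ on $[n]$ gives each vertex $v$ a subset $D(v)$ of its neighbors, so that every edge $uv$ has $u\in D(v)$ or $v\in D(u)$. If $u\in D(v)$, we say that $v$ \emph{lists} $u$.

A \emph{frame} is a pair $(R,Z)$, where $R$ is a triangle-free graph on $[n]$ and $Z\subseteq[n]$. The assignment \emph{respects} the frame if
\begin{enumerate}
\item[(a)] every vertex lists all its neighbors in $Z$, and
\item[(b)] every edge of $G-Z$ that is not an edge of $R$ is listed by both its ends.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:three}
Let $G_a,G_b,G_c$ be triangle-free graphs on $[n]$ with list assignments $D_a,D_b,D_c$ that respect the same frame. Suppose that $a,b,c$ are distinct vertices with
\[ D_b(a)=D_c(a),\qquad D_a(b)=D_c(b),\qquad D_a(c)=D_b(c). \]
Then we cannot have all of $bc\in G_a$, $ac\in G_b$ and $ab\in G_c$.
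\end{lemma}

\begin{proof}
Suppose that all three edges are present. Denote the three common lists by $D(a)$, $D(b)$ and $D(c)$. In each of the three pairs, at least one vertex lists the other.

We claim that one of $a,b,c$ is listed by both others. If one of them is in $Z$, this is (a). Otherwise, as $R$ is triangle-free, one of the pairs, say $ab$, is not in $R$. By (b), $a$ and $b$ list each other. If $c$ lists $a$ or $b$, then that vertex is listed by both others. If $c$ lists neither, then both of them list $c$. This proves the claim.

By symmetry, assume that $a\in D(b)\cap D(c)$. These two lists are $D_a(b)$ and $D_a(c)$, so $b$ and $c$ are both adjacent to $a$ in $G_a$. They are also adjacent to each other in $G_a$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:host}
Consider a collection of triangle-free graphs on $[n]$, with list assignments that all respect one frame. Suppose that at each vertex at most $M$ different lists occur. Then the collection has a triangle-free host on at most $nM$ vertices.
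\end{lemma}

\begin{proof}
The vertices of the host are the pairs $(v,D(v))$ that occur. For each graph $G$ in the collection, with assignment $D$, and each edge $uv$ of $G$, join $(u,D(u))$ to $(v,D(v))$. We call $G$ a \emph{witness} of this edge.

The map $v\mapsto(v,D(v))$ sends edges of $G$ to edges. Conversely, if the images of $u$ and $v$ are adjacent, then one of $u,v$ lists the other, whatever the witness is. Hence $uv$ is an edge of $G$, and the embedding is induced. The witnesses of the three edges of a triangle in the host would contradict Lemma~\ref{lem:three}.
\end{proof}

We apply the lemma after renumbering the vertices of the input graph, so that all the sets needed to define the lists become unions of intervals. The data describing these sets is called the \emph{template}. There will be only $n^{O(1)}$ templates. Any orientation that we use is fixed once for each template. The disjoint union of the hosts of all templates is again triangle-free.

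\subsection{Balancing the load}

\begin{lemma}\label{lem:sparse}
A triangle-free graph with $n$ vertices and at most $n^2/4-\Delta$ edges, where $\Delta\ge0$, has an orientation with out-degrees at most $n/4-\Delta/(2n)+1$.
\end{lemma}

\begin{proof}
Let $E=n^2/4-\Delta$. By Mantel's theorem, a set $Y$ spans at most $\min\{|Y|^2/4,E\}\le|Y|\sqrt E/2$ edges. Also $\sqrt E/2\le n/4-\Delta/(2n)$. Apply Lemma~\ref{lem:hall}.
\end{proof}

In the next lemma, $p(v)$ stands for bits that $v$ must store in addition to those of its out-edges.

\begin{lemma}\label{lem:balance}
Let $\Gamma$ be a bipartite graph on $n$ vertices with minimum degree at least $0.36n$. Let $0\le p(v)\le0.09n$ for all $v$, and let $0.24n\le\lambda\le0.25n$. If $e(\Gamma)+\sum_vp(v)\le\lambda n$, then $\Gamma$ has an orientation in which each $v$ has out-degree at most $\lambda-p(v)+1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:hall}, it is enough to check that $e(\Gamma[Y])+\sum_{v\in Y}p(v)\le\lambda|Y|$ for all $Y$. If $|Y|\le0.6n$, the left side is at most $(0.15n+0.09n)|Y|$. Otherwise, the complement $W$ of $Y$ has at most $0.4n$ vertices, so it meets at least
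\[ 0.36n|W|-|W|^2/4\;\ge\;0.26n|W|\;\ge\;\lambda|W| \]
edges. The left side is then at most $\lambda n-\lambda|W|=\lambda|Y|$.
\end{proof}

\section{Graphs that save bits}\label{sec:far}

Let $T=\lceil n^{0.55}\rceil$. A triangle-free graph on $n$ vertices is \emph{tight} if it has a partition $(A,B)$ and a set $C$ of at most $2\lg^2n$ vertices such that:
\begin{itemize}
\item $\bigl||A|-|B|\bigr|\le2T$;
\item every internal edge has an end in $C$;
\item every vertex of $C$ lies on at most $2T$ internal edges.
\end{itemize}

\begin{theorem}\label{thm:far}
The $n$-vertex triangle-free graphs that are not tight have a triangle-free host on $o(2^{n/4})$ vertices.
\end{theorem}

Fix a constant $0<\beta\le1/100$ so small that
\[ \delta\;:=\;2H(2\beta)+4\sqrt\beta+2H(\sqrt\beta)\;\le\;10^{-3}. \]
Let $\gamma=\beta^2/8$. Fix $0<\eta\le\gamma$ with $2\sqrt\eta+H(\sqrt\eta)\le\gamma/8$, and let $\varepsilon=\eta/10$. A partition $(A,B)$ is \emph{good} if $\bigl||A|-n/2\bigr|\le\beta n$ and every vertex lies on at most $2\beta n$ internal edges. Theorem~\ref{thm:far} follows from the next three lemmas, by taking a disjoint union.

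\begin{lemma}\label{lem:nogood}
The triangle-free graphs without a good partition have a triangle-free host on at most $2^{n/4-\gamma n/4}$ vertices.
\end{lemma}

\begin{proof}
Let $G$ be such a graph, and apply Lemma~\ref{lem:reg}. Let $R$ be the graph on $V(G)$ that joins $V_i$ completely to $V_j$ whenever $(V_i,V_j)$ is $\varepsilon$-regular of density at least $\eta$, where $i,j\ge1$. Then $R$ is triangle-free. The edges of $G$ outside $R$ meet $V_0$, lie inside a part, or lie in an irregular or sparse pair. Their number is at most
$(\varepsilon+\varepsilon/2+\varepsilon+\eta/2)n^2\le\eta n^2$.

We first show that $e(R)\le(1/4-\gamma)n^2$. Suppose not. By Lemma~\ref{lem:furedi}, there is a partition $(A,B)$ with at most $\gamma n^2$ internal edges of $R$. At least $(1/4-2\gamma)n^2$ edges of $R$ cross this partition. Consequently $\bigl||A|-n/2\bigr|\le\sqrt{2\gamma}\,n=\beta n/2$, and at most $2\gamma n^2$ crossing pairs are missing from $R$.

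Let $A'\subseteq A$ and $B'\subseteq B$ have at least $\beta n$ vertices each. There are at least $(\beta^2-2\gamma)n^2>2\varepsilon n^2$ edges of $R$ between them. Discard from $A'$ its vertices in those $V_i$ of which it contains less than an $\varepsilon$-fraction, and do the same for $B'$. Each set loses at most $\varepsilon n$ vertices, so an edge of $R$ survives. By regularity of the pair containing this edge, $G$ has an edge between $A'$ and $B'$. Since $G$ is triangle-free, no vertex has $\beta n$ or more neighbors in each of $A$ and $B$.

The graph $G$ has at most $(\gamma+\eta)n^2\le2\gamma n^2$ internal edges. So at most $4\gamma n/\beta=\beta n/2$ vertices have $\beta n$ or more neighbors on their own side. Move all of them to the other side. Every vertex now has fewer than $\beta n+\beta n/2$ neighbors on its own side, and the partition is good. This is a contradiction.

Let $Z$ be the set of vertices that lie on more than $\sqrt\eta\,n$ edges of $G$ outside $R$. Then $|Z|\le2\sqrt\eta\,n$. Renumber the vertices so that the sets $V_i\cap Z$ and $V_i\setminus Z$ are intervals. This leaves $n^{O(1)}$ possible frames $(R,Z)$, which are our templates. Orient $R$ by Lemma~\ref{lem:sparse}.

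Every vertex lists its neighbors in $Z$. A vertex outside $Z$ also lists those of its neighbors in $G$ that are out-neighbors in $R$, and all its neighbors along edges outside $R$. This assignment respects the frame. The logarithm of the number of possible lists at a vertex is at most
\[ 2\sqrt\eta\,n+\bigl(n/4-\gamma n/2+1\bigr)+H(\sqrt\eta)n\;\le\;n/4-3\gamma n/8+1 . \]
Lemma~\ref{lem:host} completes the proof.
\end{proof}

\begin{lemma}\label{lem:matching}
The triangle-free graphs that have a good partition with an internal matching of at least $\lg^2n$ edges have a triangle-free host on $o(2^{n/4})$ vertices.
\end{lemma}

\begin{proof}
Let $(A,B)$ be the partition and let $F$ be the graph of internal edges. Take a maximum matching of $F$. Let $s\ge\lg^2n$ be its size and let $C$ be the set of its $2s$ vertices. Every edge of $F$ meets $C$. We use the frame $(K_{A,B},\emptyset)$, so every vertex lists all its neighbors in $F$.

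\smallskip\noindent\emph{The cost of the internal edges.}
Call a vertex outside $C$ \emph{heavy} if it has more than $2s\sqrt\beta$ neighbors in $F$, and \emph{light} otherwise. As $e(F)\le2s\cdot2\beta n$, there are at most $2\sqrt\beta\,n$ heavy vertices. Given $C$, the neighborhood of $v$ in $F$ has at most $2^{p_0(v)}$ possible values, where
\[
p_0(v)=\begin{cases}
H(2\beta)n & \text{if $v\in C$},\\
\min\{2s,\,H(2\beta)n\} & \text{if $v$ is heavy},\\
2sH(\sqrt\beta) & \text{if $v$ is light}.
\end{cases}
\]
Thus $p_0(v)\le\delta n$ for all $v$, and $\sum_vp_0(v)\le\delta sn$.

\smallskip\noindent\emph{The saving.}
We may assume that $A$ contains at least half of the matching edges. Choose $t=\lceil s/10\rceil$ of these, and let $P\subseteq A$ be the set of their $2t$ ends. Choose $B_1\subseteq B$ of size $\lceil|B|/4\rceil$. Each vertex of $B_1$ lists all its neighbors in $P$. It cannot be adjacent to both ends of a matching edge, so there are only $3^t$ possibilities.

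Let $p(v)=p_0(v)+t\lg3$ for $v\in B_1$, and $p(v)=p_0(v)$ otherwise. Since $s\le n/2$, we have $p(v)\le0.09n$. Let $\Gamma$ be $K_{A,B}$ with the pairs of $P\times B_1$ removed. Its minimum degree is at least $0.36n$. As $|B_1|\ge0.1225n$,
\[ e(\Gamma)+\sum_vp(v)\;\le\;\frac{n^2}4-(2-\lg3)\,t\,|B_1|+\delta sn\;\le\;\Bigl(\frac n4-0.004s\Bigr)n . \]
Orient $\Gamma$ by Lemma~\ref{lem:balance} with $\lambda=n/4-0.004s$. Each vertex also lists those of its out-neighbors to which it is adjacent in the input graph. Now every edge is listed, and each vertex has at most $2^{\lambda+1}$ possible lists.

Renumber the vertices so that the chosen matching edges join consecutive numbers, and so that $A$, $C$, $P$, $B_1$ and the set of heavy vertices are unions of $O(1)$ intervals. There are then $n^{O(1)}$ templates. By Lemma~\ref{lem:host}, the host has at most $n^{O(1)}2^{n/4-0.004\lg^2n}$ vertices.
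\end{proof}

\begin{lemma}\label{lem:cover}
The triangle-free graphs that are not tight, but have a partition with no internal matching of $\lg^2n$ or more edges, have a triangle-free host on $o(2^{n/4})$ vertices.
\end{lemma}

\begin{proof}
Let $G$ be such a graph, and let $C$ be the vertex set of a maximum internal matching. Then $|C|\le2\lg^2n$ and $G-C$ is bipartite, with parts $A'$ and $B'$.

Suppose that $\bigl||A'|-|B'|\bigr|<T$ and that every vertex of $C$ has fewer than $T$ neighbors in one of the two parts. Add each vertex of $C$ to such a part. Since $|C|\le T$, the resulting partition shows that $G$ is tight. Therefore one of the following holds.
\begin{itemize}
\item $\bigl||A'|-|B'|\bigr|\ge T$. In this case let $R=K_{A',B'}$.
\item Some vertex of $C$ is adjacent to all of $A''\cup B''$, where $A''\subseteq A'$ and $B''\subseteq B'$ have size $T$. Then $G$ has no edge between $A''$ and $B''$. Let $R$ be $K_{A',B'}$ with the pairs of $A''\times B''$ removed.
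\end{itemize}
In both cases $R$ contains $G-C$ and has at most $n^2/4-T^2/4$ edges. After renumbering there are $n^{O(1)}$ frames $(R,C)$. Orient $R$ by Lemma~\ref{lem:sparse}. Each vertex lists its neighbors in $C$ and the out-neighbors to which it is adjacent. By Lemma~\ref{lem:host}, the host has at most
\[ n^{O(1)}\,2^{\,n/4-T^2/(8n)+2\lg^2n} \]
vertices. This is $o(2^{n/4})$, as $T^2/n\ge n^{0.1}$.
\end{proof}

\section{Tight graphs}\label{sec:tight}

Tight graphs include the balanced bipartite graphs, so there are no spare bits with which to name a template. We therefore write the template only into the labels of a few vertices, and let the hosts of different templates share all their other vertices.

\begin{theorem}\label{thm:tight}
The tight graphs on $n$ vertices have a triangle-free host on $O(2^{n/4})$ vertices.
\end{theorem}

\begin{proof}
Let $m$ be the largest even integer not exceeding $n/2-n^{0.8}$, and put
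\[ \rho=n/2-m,\qquad h=m/2,\qquad k=\lfloor\lg h\rfloor-5 . \]
These numbers depend only on $n$. Note that $h+\rho/2=n/4$.

\medskip\noindent\emph{Ordinary, exceptional and special vertices.}
Let $G$ be tight, with sets $A,B,C$ as in the definition. Write $|A|=n/2+r$, where $|r|\le T$. At most $|C|(2T+1)\le n^{0.6}$ vertices belong to $C$ or lie on an internal edge. Choose $A_0\subseteq A$ and $B_0\subseteq B$, each of size $m$, that avoid all of them. The vertices of $A_0\cup B_0$ are \emph{ordinary}. The others are \emph{exceptional}. They form sets $X_A\subseteq A$ and $X_B\subseteq B$ of sizes $\rho+r$ and $\rho-r$.

Split $A_0$ into \emph{halves} $A^0,A^1$ and $B_0$ into halves $B^0,B^1$, each of size $h$. To each half attach $k$ exceptional vertices from the opposite side, all distinct and outside $C$. These $4k$ vertices are \emph{special}. Order each half by Lemma~\ref{lem:runs}, applied to the matrix of its adjacencies to its $k$ special vertices. The $i$-th special vertex of a half then has at most $2^{d_i}$ possible neighborhoods in that half.

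Number the four halves consecutively, each in its order. Then number $X_A$ and $X_B$, each beginning with its special vertices and its vertices of $C$. All the sets just defined are now determined by the template
\[ \tau=(r,\,|C\cap A|,\,|C\cap B|), \]
which has at most $n$ values. The four halves do not depend on $\tau$.

\medskip\noindent\emph{The first part of the lists.}
Arrange the halves in the cyclic order $A^0,B^0,A^1,B^1$. Each ordinary vertex $z$ lists its set $L(z)$ of neighbors in the next half. This covers all edges between ordinary vertices, using $h$ bits per vertex.

Each exceptional vertex lists its neighbors along internal edges. For a vertex of $C$ there are at most $(n+1)^{2T}$ possibilities, and for any other vertex at most $2^{|C|}$. Each special vertex also lists its neighbors in the half to which it is attached.

For an exceptional vertex $x$, let $p(x)$ be the logarithm of the resulting bound on the number of possibilities, plus $2\lg n$. By~\eqref{eq:runs}, $p(x)\le h/8+n^{0.6}$, and
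\begin{equation}\label{eq:sum}
\sum_xp(x)\;\le\;4h+2T|C|\lg(n+1)+2\rho\,(|C|+2\lg n)\;=\;4h+o(n).
\end{equation}

\medskip\noindent\emph{Orienting the remaining pairs.}
Let $\Gamma$ consist of the pairs in $X_A\times B_0$, $X_B\times A_0$ and $X_A\times X_B$, except for the pairs between a special vertex and the half to which it is attached. We claim that $\Gamma$ has a fractional orientation with loads at most
\begin{equation}\label{eq:loads}
\rho/2-k+6\quad\text{at each ordinary vertex},\qquad n/4-p(x)\quad\text{at each exceptional vertex }x .
\end{equation}
We build it in three steps.

In the first step we keep the excluded pairs and ignore $p$. Give the ordinary end of each pair in $X_A\times B_0$ the share $u_A$, and the ordinary end of each pair in $X_B\times A_0$ the share $u_B$, where
\[ u_A=\frac{\rho}{2(\rho+r)},\qquad u_B=\frac{\rho}{2(\rho-r)} . \]
Both are $1/2+O(n^{-0.25})$. Every ordinary vertex has load exactly $\rho/2$. The room left below $n/4$ at a vertex of $X_A$ and at a vertex of $X_B$ is, respectively,
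\[ a=\frac\rho2-\frac{mr}{2(\rho+r)},\qquad b=\frac\rho2+\frac{mr}{2(\rho-r)} . \]
Both are $\rho/2+O(n^{0.75})$, so $0<a<\rho-r$. Give the $X_A$-end of each pair in $X_A\times X_B$ the share $a/(\rho-r)$. Since
\[ (\rho+r)a+(\rho-r)b\;=\;\rho^2\;\ge\;|X_A||X_B|, \]
each vertex of $X_B$ receives at most $b$ from these pairs. All exceptional vertices now have load at most $n/4$.

In the second step we treat each special vertex $x$. Delete its pairs with the half to which it is attached, and give it the full share of its pairs with the other half on that side. Its load from pairs with ordinary vertices changes from $m(1-u_A)$ or $m(1-u_B)$ to $m/2$, so it grows by at most $n^{0.76}$. Each ordinary vertex loses its share in its pairs with all $2k$ special vertices of the opposite side. Its load thus drops by $2ku_A$ or $2ku_B$, which is at least $k-1$.

In the third step, each exceptional vertex $x$ hands over $p(x)$ units of load, or $p(x)+n^{0.76}$ units if it is special. It spreads them evenly over one half in whose pairs it holds a share of at least $1/3$. Such a half exists, and the amount is less than $h/3$, so no share becomes negative. By~\eqref{eq:sum}, the total handed over is at most $5h$. Hence each ordinary vertex receives at most~5. This proves~\eqref{eq:loads}.

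By Lemma~\ref{lem:hall}, we can fix an orientation of $\Gamma$, depending only on $\tau$, in which ordinary vertices have out-degree at most
\[ q=\lceil\rho/2-k+6\rceil \]
and each exceptional vertex $x$ has out-degree at most $n/4-p(x)+1$. Every vertex adds to its list the out-neighbors to which it is adjacent in $G$. The complete lists $D(v)$ form a list assignment that respects the frame $(K_{A,B},\emptyset)$.

\medskip\noindent\emph{The host.}
An exceptional vertex $x$ gets the label $(\tau,x,D(x))$. An ordinary vertex $z$ gets the label $(z,L(z),w)$, where $w\in\{0,1\}^q$ records in order its adjacencies to its out-neighbors in $\Gamma$, padded with zeros. An ordinary label does not contain $\tau$, but together with $\tau$ it determines $D(z)$.

The vertices of the host are the labels that occur. Two labels are joined if they occur at the ends of an edge of some tight graph, which we again call a witness. The number of exceptional labels is at most $n\cdot n\cdot2^{n/4+1-2\lg n}=2^{n/4+1}$. Since $2^k\ge h/64=\Omega(n)$, the number of ordinary labels is at most
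\[ 2m\cdot2^{h+q}\;\le\;n\,2^{n/4-k+7}\;=\;O(2^{n/4}). \]

Each tight graph $G$ is embedded as an induced subgraph. Indeed, suppose that the labels of two of its vertices are adjacent in the host. If both vertices are ordinary, then one of them lies in the set $L$ of the other, so they are adjacent in $G$. If one is exceptional, then the witness has the same template as $G$. The two labels then determine the same lists in the witness as in $G$. One of the vertices lists the other, so again they are adjacent in $G$.

It remains to show that the host is triangle-free. Every label determines the side, $A$ or $B$, of its vertex. A triangle contains two labels from the same side. The edge between them comes from an internal edge, so both labels are exceptional and contain the same template $\tau$. Each edge of the triangle is incident with one of these two labels. Therefore all three witnesses have template $\tau$, and they respect the same frame. For this fixed $\tau$, each label determines a vertex and its list. This contradicts Lemma~\ref{lem:three}.
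\end{proof}

The disjoint union of the hosts of Theorems~\ref{thm:far} and~\ref{thm:tight} gives the upper bound in Theorem~\ref{thm:main}. Numbering its vertices in binary, and treating unused strings as isolated vertices, gives the labeling scheme described in the abstract.

\section{Other families with forbidden triangles}\label{sec:general}

Let $\Sigma$ be a finite set of colors with an involution $\sigma\mapsto\bar\sigma$ and a \emph{neutral} color $0=\bar0$. A \emph{structure} on a set $V$ gives a color $g(u,v)$ to each ordered pair of distinct elements, with $g(v,u)=\overline{g(u,v)}$. The neutral color stands for a non-edge, and the involution allows for directed edges. A \emph{triangle} is a structure on three elements with no neutral pair.

Fix a set $\T$ of triangles. Let $\C$ be the family of structures with no substructure isomorphic to a member of $\T$, and let $\C_n$ be the set of its members on $[n]$. Shearer's inequality gives $|\C_n|^{n-2}\le|\C_{n-1}|^n$. So $\lg|\C_n|/(n(n-1))$ is non-increasing, and tends to a limit $c$.

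\begin{theorem}\label{thm:general}
The smallest member of $\C$ that contains every member of $\C_n$ as an induced substructure has $2^{cn+o(n)}$ elements.
\end{theorem}

For example, there are $3^{n^2/4+o(n^2)}$ oriented graphs on $[n]$ with no transitive triangle~\cite{KOTZ}. Their smallest faithful host thus has $3^{n/4+o(n)}$ vertices. The theorem also covers digraphs with no cyclic triangle, and edge-colored graphs with no monochromatic or no rainbow triangle.

\begin{proof}[Proof of the upper bound]
We first extend Lemma~\ref{lem:host}. A frame now consists of a set $Z\subseteq[n]$ and of sets $S(u,v)\subseteq\Sigma\setminus\{0\}$, with $S(v,u)=\overline{S(u,v)}$, such that every structure with $g(u,v)\in S(u,v)\cup\{0\}$ for all $u,v$ belongs to $\C$. A list at $v$ is a set of entries $(u,g(v,u))$ with non-neutral colors. We require that every non-neutral pair is listed by at least one end, that every vertex lists its non-neutral pairs with $Z$, and that a non-neutral pair outside $Z$ whose color is not in $S$ is listed by both ends.

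Two labels $(u,D(u))$ and $(v,D(v))$ get the color $\sigma\ne0$ in the host if they occur on a pair of that color, and the color $0$ otherwise. This is well defined, since $\sigma$ can be read from one of the two lists. For the same reason the embeddings are induced.

Suppose that the host contains a triangle from $\T$. By the definition of a frame, one of its pairs has a color outside $S$. As in the proof of Lemma~\ref{lem:three}, one of its vertices is listed by both others, with the colors that these pairs have in the host. The witness of the opposite pair then contains the same triangle, a contradiction. So the host belongs to $\C$, and so does any disjoint union of such hosts.

Now fix a small $\eta>0$ and a structure in $\C_n$. Apply Lemma~\ref{lem:reg} with $\varepsilon=\eta/10$ to all colors simultaneously. If $u$ and $v$ lie in a pair of parts that is regular for all colors, let $S(u,v)$ be the set of non-neutral colors of density at least $\eta$ in that pair. In all other cases let $S(u,v)=\emptyset$. By the counting lemma, any triangle with colors from $S$ occurs in the given structure. So these sets are as required of a frame.

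At most $|\Sigma|\eta n^2$ pairs have a non-neutral color outside $S$. Let $Z$ be the set of vertices that lie in more than $\sqrt\eta\,n$ of these pairs. Then $|Z|\le2|\Sigma|\sqrt\eta\,n$. After renumbering there are $n^{O(1)}$ frames.

Give the pair $uv$ the weight $\lg(|S(u,v)|+1)$. All ways of coloring the pairs inside a set $Y$ from $S\cup\{0\}$ give members of $\C$. The total weight inside $Y$ is therefore at most
\[ \lg|\C_{|Y|}|\;\le\;(c+\eta)\,n\,|Y| . \]
The inequality follows from the definition of $c$ when $|Y|$ exceeds a constant, and is trivial for smaller $Y$. By the max-flow min-cut theorem, there is a fractional orientation in which every weighted load is at most $(c+\eta)n$. There are at most $|\Sigma|$ different weights. Applying Lemma~\ref{lem:hall} to the pairs of each weight separately, we obtain an orientation in which the out-edges of each vertex have total weight at most $(c+\eta)n+O(1)$.

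Every vertex lists its non-neutral pairs with $Z$. A vertex outside $Z$ also lists its outgoing pairs whose colors are in $S$, and all its non-neutral pairs whose colors are not in $S$. The logarithm of the number of possible lists is at most
\[ (c+\eta)n+O(1)+|Z|\lg|\Sigma|+\bigl(H(\sqrt\eta)+\sqrt\eta\,\lg|\Sigma|\bigr)n . \]
Letting $\eta$ tend to $0$ completes the proof.
\end{proof}

\section{Lower bounds}\label{sec:lower}

The lower bounds come from Moon's counting argument~\cite{Moon}, and hold for hosts that are not faithful as well. If a host has $N$ vertices, then a structure on $[n]$ is determined by the $n$-tuple of host vertices to which it is mapped. Hence $N^n\ge|\C_n|$, which gives $N\ge2^{cn+o(n)}$ in Theorem~\ref{thm:general}.

The $2^{\lfloor n^2/4\rfloor}$ spanning subgraphs of $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ are triangle-free. So in Theorem~\ref{thm:main} we have $N\ge2^{n/4-1/(4n)}$. This completes the proofs of both theorems.

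\section{Concluding remarks}\label{sec:concl}

Theorem~\ref{thm:main} determines the size of the finite analogue of Henson's graph up to a constant factor. We have not tried to optimize the constant.

Lemma~\ref{lem:three} works because a vertex listed by the other two completes a triangle inside a single witness. For $K_4$, the witness of one edge may see all four edges that lead to the other two vertices, and still miss the edge between those two. So the proof does not extend to $K_r$-free graphs with $r\ge4$.

For posets, the forbidden configuration $x<y<z$ with $x\not<z$ involves a non-relation. A host must then avoid inconsistent cycles of every length. Two doubly stored pairs can lie on such a cycle without any of its vertices being listed by all the others. We do not know whether there is a universal poset of size $2^{n/4+o(n)}$.

One may also ask for a triangle-free graph that contains all $n$-vertex triangle-free graphs as subgraphs, not necessarily induced. A maximal triangle-free graph can only appear in such a host as an induced subgraph, and there are $2^{n^2/8+o(n^2)}$ of these graphs~\cite{BP}. The smallest size is therefore between $2^{n/8+o(n)}$ and $O(2^{n/4})$. We leave the correct exponent open.

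\end{document}
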